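# Seifert forms, handles, Thom–Sebastiani sums and the Coxeter–Dynkin diagrams of isolated hypersurface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated hypersurface singularity has a braid group orbit of upper triangular integer matrices, its Coxeter–Dynkin diagrams. This orbit determines the Seifert form. We show that stably it determines nothing more: if $f$ and $f'$ have isomorphic Seifert forms, then $f+h$ and $f'+h$ have the same diagrams for every singularity $h$ whose Milnor number is even and sufficiently large.

Without any stabilization, we show that arbitrarily many topologically distinct plane curve singularities can have the same diagrams. The examples include the pairs $C_{a,b}$, $C_{b-8,a+8}$ of Du Bois and Michel. For these pairs this answers three questions of Hertling and Larabi.

## 1. Introduction

Section 1.1 fixes the notation, which follows [HL24]. Section 1.2 describes the problem and earlier work. Section 1.3 states the results.

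### 1.1. The characters

Let $(H,L)$ be a unimodular bilinear lattice. A basis $\underline e=(e_1,\dots,e_n)$ is *triangular* if $L(e_i,e_i)=1$ and $L(e_i,e_j)=0$ for $i<j$. Its matrix $S(\underline e)$ has the entries $S_{ij}=L(e_j,e_i)$. The even and odd intersection forms are $I=I^{(0)}=L^t+L$ and $I^{(1)}=L^t-L$.

A *root* of an even lattice is a vector $v$ with $I(v,v)=2$. Its reflection is $s_v(x)=x-I(v,x)v$. The group $\mathrm{Br}_n\ltimes\{\pm1\}^n$ acts on $n$-tuples of roots by sign changes and by
$$\sigma_j:(v_j,v_{j+1})\mapsto(s_{v_j}(v_{j+1}),v_j).$$
Tuples in one orbit are called *equivalent*, written $\sim$. The action preserves the set of triangular bases. We use three invariants of the orbit of $\underline e$:

(i) the group $\Gamma(\underline e)$ generated by the $s_{e_i}$,

(ii) the set $\Delta(\underline e)=\Gamma(\underline e)\{e_1,\dots,e_n\}$ of even vanishing cycles,

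(iii) the subgroup $G^{\mathcal B}_{\mathbb Z}(\underline e)$ of $G_{\mathbb Z}=\operatorname{Aut}(H,L)$ which preserves the orbit.

A *singularity* is a holomorphic function germ $f$ with an isolated critical point. It has a Milnor lattice $H(f)$ of rank $\mu(f)$ with a normalized Seifert form $L$. Its distinguished bases form one orbit $\mathcal B^{dist}(f)$ of triangular bases. Their matrices form the set $\mathcal S^{dist}(f)$. These matrices are the Coxeter–Dynkin diagrams of $f$.

Sums $f+h$ are taken in disjoint variables. Then $H(f+h)=H(f)\otimes H(h)$, and tensor products of distinguished bases are distinguished [HL24, Theorem 10.10].

### 1.2. The problem and its literature

In four or more variables the Seifert form determines the embedded topological type [Du74][Ka74]. For plane curves it does not. Du Bois and Michel [DM94] considered, for odd $a\ge1$ and $b\ge11$, the curves
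$$C_{a,b}=\bigl((y^2-x^3)^2-x^{b+6}-4yx^{(b+9)/2}\bigr)\bigl((x^2-y^5)^2-y^{a+10}-4xy^{(a+15)/2}\bigr).$$
They showed that $C_{a,b}$ and $C_{b-8,a+8}$ have isomorphic Seifert forms. The topological types differ if $b\ne a+8$. Further pairs of this kind are in [Du06].

The set $\mathcal S^{dist}(f)$ is a priori a much finer invariant than the Seifert form. For the simple and the simple elliptic singularities it even recovers an open part of the base space of a global unfolding [HR21]. In general it is hard to decide whether two triangular bases are equivalent; see the survey [Eb20] and questions (viii) and (ix) in [HL24, 1.3]. Hertling and Larabi ask whether the pairs of Du Bois and Michel have isomorphic triples $(H,I^{(1)},\Delta^{(1)})$, $(H,L,\Delta^{(1)})$ or $(H,L,\mathcal B^{dist})$ [HL24, Example 10.39]. Here $\Delta^{(1)}$ is the set of odd vanishing cycles.

The known positive results for curves use other data. The special diagram of a real morsification determines the topological type [BK96]. Its quiver mutation class is conjectured to do so [FPST22], and Casals proved a part of this [Ca26]. Quiver mutation differs from the braid group action, and we say nothing about it.

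We take three ideas from earlier work.

- Simplifying Hurwitz orbits by pairs of equal factors goes back to Clebsch. It underlies the Conway–Parker theorem [FV91] and the stable classification of Lefschetz fibrations [Au05].
- Our Theorem 2.5 is a lattice version of the known large monodromy of simple branched coverings, compare [BE79].
- The curves in section 3 are composite singularities in the sense of [Ne91].

A basis cannot contain two equal vectors. So the main task below is to find a substitute for such pairs inside a Milnor lattice.

### 1.3. Results

**Theorem 1.1.** *Let $f$ and $f'$ be singularities with isomorphic pairs $(H,L)$. There is a number $\mu_0$ such that the following holds for every singularity $h$ with even Milnor number $\mu(h)\ge\mu_0$.*

*(a) $\mathcal S^{dist}(f+h)=\mathcal S^{dist}(f'+h)$.*

*(b) $G_{\mathbb Z}(f)\otimes\mathrm{id}\subset G^{\mathcal B}_{\mathbb Z}(f+h)$.*

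For example, one can take $h=x^N$ with $N$ odd and large. By (a), the classification of singularities by Coxeter–Dynkin diagrams and the classification by Seifert forms coincide up to adding a common summand.

The second theorem needs no summand. Write $(\alpha\cdot\beta)$ for the intersection number of two plane curve germs.

**Definition 1.2.** Let $\varphi=\varphi_1\varphi_2$ be a reduced plane curve germ with two branches. The germ
$$f=(\varphi_1^2+\alpha_1)(\varphi_2^2+\alpha_2)$$
is a *double* of $\varphi$ if some embedded resolution of $\varphi$ satisfies, for $i=1,2$:

(i) $\operatorname{ord}_E\alpha_i>2\operatorname{ord}_E\varphi_i$ for each exceptional curve $E$,

(ii) the strict transforms of $\alpha_i$ and $\varphi_i$ are disjoint.

The *degrees* of the double are $k_i=(\alpha_i\cdot\varphi_i)+2(\varphi_1\cdot\varphi_2)$.

**Theorem 1.3.** *Let $f$ and $f'$ be doubles of $\varphi$ and $\varphi'$. Suppose that $\mathcal S^{dist}(\varphi)=\mathcal S^{dist}(\varphi')$ and that the degrees agree as unordered pairs. Then $\mathcal S^{dist}(f)=\mathcal S^{dist}(f')$.*

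**Corollary 1.4.** *(a) The curves*
$$(x^2+y^{13})\bigl((y^2-x^3)^2+x^6y\bigr)\quad\text{and}\quad(x^2+y^{15})\bigl((y^2-x^3)^2+x^5y\bigr)$$
*have Milnor number 45, the same Coxeter–Dynkin diagrams, and different topological types.*

*(b) For $C_{a,b}$ and $C_{b-8,a+8}$ all three questions in [HL24, Example 10.39] have the answer yes.*

*(c) For each $j$ there are $2^j$ pairwise topologically distinct plane curve singularities with the same Coxeter–Dynkin diagrams.*

**Remarks 1.5.** (i) The double suspensions of the curves in (b) are not $\mu$-homotopic [BP24, Example 8.6]. So the diagrams do not determine the $\mu$-homotopy class, even where they determine the topological type.

(ii) The preprints [OA26a] and [OA26b] construct pairs with isomorphic Seifert forms. The first pair is quasihomogeneous with multiplicities 2 and 3. The second has four variables and multiplicities 4 and 5. Granting these constructions, Theorem 1.1 shows that the diagrams determine neither the corank, nor the multiplicity, nor the weights and the spectrum of a quasihomogeneous singularity. No proof below uses these preprints.

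(iii) Our $\mu_0$ depends on $f$ and $f'$. The parity condition serves to cancel one group element of order at most 2. We do not know whether it can be dropped.

## 2. Handles

This section introduces the substitute for a pair of equal vectors. It is modelled on the rank 3 case $\mathcal H_{1,2}$ in [HL24, Theorem 5.14]. Theorem 2.5 says that all symplectic automorphisms of the handles come from braids. Lemma 2.7 applies this to branched coverings.

**Remarks 2.1.** (i) The braid $\sigma_j^{-1}$ moves $v_{j+1}$ one step to the left without changing it. So any subsequence of a basis can be moved unchanged to the front. We say that $\underline e$ *contains* a matrix if some equivalent basis has a subsequence with this matrix. The *chain* $A_\nu$ is the $\nu\times\nu$ matrix with $S_{l,l+1}=-1$ and no other nonzero entries off the diagonal.

(ii) A *pair* in a tuple of roots consists of two equal consecutive members. We have
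$$(v,v,u)\sim(u,v,v)\sim(s_uv,s_uv,u).$$
So a pair $(v,v)$ can be put at any position. It can also be replaced by $(\gamma v,\gamma v)$ for any $\gamma$ in the group generated by the reflections of the other members. The other members stay unchanged.

(iii) Isometries commute with the braid group action. So $\gamma\in G_{\mathbb Z}$ lies in $G_{\mathbb Z}^{\mathcal B}$ as soon as it maps one basis of the orbit into the orbit.

**Lemma 2.2.** *For $r\in\operatorname{Rad}I$ the map $T_r(y)=y-L(r,y)r$ is in $G_{\mathbb Z}$. If a basis equivalent to $\underline e$ has consecutive members $x,x+r$, then $T_r\in G^{\mathcal B}_{\mathbb Z}(\underline e)$.*

**Proof:** The first claim follows from $L(r,\cdot)=-L(\cdot,r)$. For the second, triangularity gives $L(r,x)=L(r,x+r)=1$, and $L(r,y)=0$ for all other members $y$. So $T_r$ replaces $(x,x+r)$ by $(x-r,x)$ and fixes the rest. Up to a sign, the elementary braid at this position does the same. □

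**Definition 2.3.** A *handle* is a lattice $U=\mathbb Zp\oplus\mathbb Zq$ with skew-symmetric $L$ and $L(p,q)=1$. So $I$ vanishes on $U$.

Let $\underline v$ be a triangular basis of $\Lambda$. *Attaching $U$ at $v_i$* means replacing $v_i$ by
$$(v_i+q,\ v_i+q+p,\ v_i+p).$$
The result is a triangular basis of the orthogonal sum $\Lambda\oplus U$. Handles $U_1,\dots,U_g$ are attached at $v_i$ successively, each at the last vector of the previous triple.

We write $N=U_1\oplus\dots\oplus U_g$ and let $\operatorname{Sp}(N)$ act on $\Lambda\oplus N$, trivially on $\Lambda$. The projection $\Lambda\oplus N\to\Lambda$ respects $I$, so it commutes with the braid group action. The projection of the new basis is $\underline v$ with $g$ additional pairs $(v_i,v_i)$.

**Lemma 2.4.** *(a) If triangular bases $\underline u,\underline u'$ of $\Lambda\oplus N$ have equivalent projections to $\Lambda$, then $\gamma(\underline u)\sim\underline u'$ for some $\gamma\in\operatorname{Sp}(N)$.*

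*(b) If $I(v_i,v_j)=\pm1$, then attaching $U$ at $v_i$ and attaching $U$ at $v_j$ give equivalent bases.*

**Proof:** (a) We can assume that the projections are equal. Then the two bases have the same matrix, so an isometry $\gamma$ maps one to the other. It preserves $N$ and induces the identity modulo $N$. So it preserves $N^\perp=\Lambda$ and is the identity there.

(b) We have $s_{v_i}s_{v_j}(v_i)=\pm v_j$. So the two projections are equivalent by Remark 2.1 (ii). By Lemma 2.2 the transvections $T_p$ and $T_q$ preserve the orbit of each of the two bases. They generate $\operatorname{Sp}(U)$. Now apply (a). □

**Theorem 2.5.** *Let $\underline v$ be a triangular basis of $\Lambda$ with members $x,y$ such that $I(x,y)=\pm1$. Let $\underline v^+$ arise by attaching $U_1,\dots,U_g$ at $x$.*

*(a) $\operatorname{Sp}(N)\subset G^{\mathcal B}_{\mathbb Z}(\underline v^+)$.*

*(b) Suppose that the member after $x$ is $x+r_0$ with $r_0\in\operatorname{Rad}I$. For each $\lambda\in\operatorname{Hom}(N,\mathbb Z)$, some element of $G^{\mathcal B}_{\mathbb Z}(\underline v^+)$ fixes $r_0$ and maps each $u\in N$ to $u+\lambda(u)r_0$.*

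**Proof:** (a) The vectors which replace $x$ have the consecutive differences
$$p_1,\ q_2-q_1,\ p_2,\ \dots,\ q_g-q_{g-1},\ p_g,\ -q_g.$$
By Lemma 2.2 their transvections lie in $G^{\mathcal B}_{\mathbb Z}(\underline v^+)$.

By Lemma 2.4 (b) we can move the handles $U_g,U_{g-1},\dots$ one after the other from $x$ to $y$ without leaving the orbit. When only $U_1,\dots,U_i$ remain at $x$, the last difference there is $-q_i$. So all $T_{q_i}$ lie in the group as well. The transvections $T_{p_i},T_{q_i},T_{q_{i+1}-q_i}$ generate $\operatorname{Sp}(N)$.

(b) Let $g\geq 1$ and $p=p_1+\dots+p_g$. The vectors $x+p$ and $x+r_0$ are consecutive in $\underline v^+$. So $T_{r_0-p}T_p^{-1}$ is in the group. It fixes $r_0$ and maps $u\in N$ to $u+L(p,u)r_0$. Conjugates under $\operatorname{Sp}(N)$ and products of them give every $\lambda$. □

**Definition 2.6.** Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard orthonormal basis of $\mathbb Z^k$, with $k\ge3$. A triangular basis $\underline w$ of $(W,L)$ is a *Hurwitz basis of degree $k$* if there is a linear map $\partial:W\to\mathbb Z^k$ such that:

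(i) $I(x,y)=\partial x\cdot\partial y$ for all $x,y\in W$,

(ii) each $\partial w_j$ has the form $\varepsilon_a-\varepsilon_b$, and the corresponding transpositions generate $S_k$.

Its *type* is the cycle type of the product of these transpositions. We write $K=\ker\partial=\operatorname{Rad}I$.

We use the theorem of Clebsch and Hurwitz [Kl88]: two tuples of transpositions which generate $S_k$ and have the same length and the same product lie in one braid group orbit.

**Lemma 2.7.** *Let $\underline w$ be a Hurwitz basis of $W$.*

*(a) If $\underline w'$ is a Hurwitz basis of $W'$ with the same length and type, then an isometry $W\to W'$ maps $\underline w$ into the orbit of $\underline w'$.*

*(b) Suppose that the type is $(k)$ and the length is $k-1+2g$. Then $W=W_0\oplus N$ with $N=K$, and $\underline w$ is equivalent to a chain $A_{k-1}$ in $W_0$ with $g$ handles attached at one member.*

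*(c) Suppose that the type is $(k_1,k_2)$. Then every automorphism of $(K,L)$ which is the identity on the radical of $L|_K$ extends to an element of $G^{\mathcal B}_{\mathbb Z}(\underline w)$.*

**Proof:** (a) After renumbering the $\varepsilon_a$ and applying a braid and sign changes, $\partial\underline w=\partial\underline w'$. Then the matrices agree.

(b) A chain with $g$ handles has this length and type. Apply (a).

(c) Let $k_1\ge2$. Take the triangular basis whose images under $\partial$ are the vectors $\varepsilon_a-\varepsilon_{a+1}$ for $a\neq k_1$, followed by $\varepsilon_{k_1}-\varepsilon_{k_1+1}$ twice. Its last two members are $x,x+r_0$, and an earlier member $y$ has $I(x,y)=-1$. Attaching handles at $x$ gives Hurwitz bases of type $(k_1,k_2)$ of all possible lengths.

By (a) we can assume that $\underline w$ is one of them. Then $K=N\oplus\mathbb Zr_0$, and the radical of $L|_K$ is $\mathbb Zr_0$. The automorphisms in question are generated by $\operatorname{Sp}(N)$ and the maps $u\mapsto u+\lambda(u)r_0$. Apply Theorem 2.5. □

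## 3. Distinguished bases of doubles

Theorem 3.1 splits a distinguished basis of a double into a distinguished basis of $\varphi$ and a Hurwitz basis. Theorem 1.3 and Corollary 1.4 are derived from it. In this section a dot between homology classes denotes their intersection number on a surface. For a distinguished basis $\underline v$ of a plane curve, $S_{ij}=-v_i\cdot v_j$ for $i<j$ [HL24, (10.22)].

**Theorem 3.1.** *Let $f$ be a double of $\varphi$ with degrees $k_1,k_2$, and put $k=k_1+k_2$. There are a Hurwitz basis $\underline w$ of a lattice $W$, of length $\mu(\varphi)+k-1$ and type $(k_1,k_2)$, and an isomorphism*
$$\iota:(H(\varphi),-I^{(1)})\to(K,L)$$
*with the following property. For every $\underline\delta\in\mathcal B^{dist}(\varphi)$ and every $\underline u\sim\underline w$,*
$$\begin{pmatrix}S(\underline\delta)&\bigl(L(\iota\delta_i,u_j)\bigr)_{i,j}\\0&S(\underline u)\end{pmatrix}\in\mathcal S^{dist}(f).\tag{3.1}$$

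**Proof:** Braid moves within either block preserve the shape of (3.1). So it suffices to treat one $\underline\delta$ and $\underline u=\underline w$. Put
$$\psi=f-\varphi^2=\alpha_1(\varphi_2^2+\alpha_2)+\alpha_2\varphi_1^2.$$

**Step 1: the critical curve.** Let $J$ be the curve $d\varphi\wedge d\psi=0$. We claim that $\psi/\varphi^2\to0$ along each branch of $J$.

Work on the resolution. Away from the strict transform of $\varphi$, the function $\psi/\varphi^2$ is holomorphic and vanishes on the exceptional set, by Definition 1.2 (i). At the point where the strict transform of $\varphi_i$ meets the exceptional set, choose coordinates with $\varphi=s^mt$. Definition 1.2 gives
$$\psi=s^{k_i}A+s^{2m+1}t^2B,\qquad k_i>2m,$$
with $A$ a unit and $B$ holomorphic. The field $\xi=s\partial_s-mt\partial_t$ annihilates $\varphi$, so $\xi\psi$ vanishes on the strict transform of $J$. There we get $s^{k_i}=O(s^{2m+1}t^2)$, hence $\psi=O(s\varphi^2)$. This proves the claim.

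The formula also shows that $f$ has an isolated singularity and that $(\psi\cdot\varphi_i)=k_i$. So the map $(u,v)=(\varphi,\psi)$ is finite of degree $k$.

**Step 2: a deformation.** Choose $\eta>0$ small and put $R=2\eta^2$. Then $(\varphi,\psi)$ is a branched covering of the bidisc $|u|\le\eta$, $|v|\le R$. By Step 1 we can assume that all branches of its discriminant satisfy
$$|v|\le|u|^2/10,\qquad|dv/du|\le|u|/10.$$
The covering is unbranched near $|v|=R$. So it extends to a branched covering $Y\to\{|u|\le\eta\}\times\mathbb C$ with the same discriminant. On $Y$ consider
$$f_{c,\lambda}=(\varphi-c)^2+\lambda\psi,\qquad0\le c\le\eta/10,\quad0<\lambda\le1,$$
over the disc $\mathbb D=\{|\tau|\le\eta^2/4\}$.

Each fibre over $\mathbb D$ is a covering of degree $k$ of the disc $|u|\le\eta$. It is unbranched over $|u|=\eta$, because there $|f_{c,\lambda}|>\eta^2/2$ on the discriminant. A critical point other than the origin lies on $J$ and satisfies $2(u-c)+\lambda\,dv/du=0$. So it has $|u|<\eta/9$, and its value lies in the interior of $\mathbb D$.

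For $c=0$ and $\lambda=1$ we have a good representative of $f$ [Lo84, ch. 2]. Likewise, $\varphi$ on $\{|\psi|\le R\}$ is a good representative of $\varphi$.

Now perturb $\varphi$ and $\psi$ by small generic linear functions, extend the covering again, and keep the notation. The properties of the fibres and critical values above persist uniformly in $c$ and $\lambda$, by compactness. Indeed, $J$ stays in a fixed compact set, and on this set $df_{c,\lambda}\neq0$ for $|u|\ge\eta/8$, also when $\lambda=0$. Hence a distinguished basis of any Morse function in this family is a distinguished basis of $f$.

Fix $c=\eta/10$ and let $F=\{\varphi=c,\ |\psi|\le2R\}$. This is a Milnor fibre of $\varphi$. We can assume that $\varphi$ and $\psi|_F$ are Morse functions with distinct critical values, and that those of $\varphi$ are close to 0. The map $\psi|_F$ has degrees $k_1,k_2$ on the two boundary circles. By the Riemann–Hurwitz formula it has $\mu(\varphi)+k-1$ critical points.

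**Step 3: the vanishing cycles.** Let $\lambda$ be very small. Then $f_{c,\lambda}$ has exactly one critical point near each critical point of $\varphi$ and of $\psi|_F$, and no others. We use the base point $\tau_0=2\lambda R$.

Substitute $\varphi-c=\sqrt\lambda\,z$. As $\lambda\to0$, the function $f_{c,\lambda}/\lambda$ converges on compact sets to the suspension $z^2+\psi$ on $\{\varphi=c\}\times\mathbb C$. So the fibre over $\tau_0$ contains the double covering $z^2=2R-\psi$ of $F$, together with a collar. This covering is branched at the $k$ points of $P=\{\psi=2R\}\subset\partial F$. It consists of two copies $F^\pm$ of $F$, with $\pm\operatorname{Re}z\geq0$, which meet in $P$.

Choose a distinguished system of paths for $\psi|_F$ which ends at $2R$. The component above the $j$-th path through the critical point is an arc $w_j$ with ends in $P$. These arcs form a basis of $W=H_1(F,P)$. The corresponding vanishing cycles of $f_{c,\lambda}$ are $w_j^+-w_j^-$. Their paths lie in $|\tau|\le\tau_0$.

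Next choose a distinguished system of paths for $\varphi$ near the real axis, within $\operatorname{Re}u\le c-\sqrt{\tau_0}$ and ending at $c-\sqrt{\tau_0}$. Map it to the $\tau$-plane by $\tau=(u-c)^2$. The images lie in $|\tau|\ge\tau_0$. The fibre over such a point $\tau$ contains the surface
$$\varphi=c+(u-c)\sqrt{1-\lambda\psi/\tau},\qquad|\psi|\le R.$$
It is a small deformation of the Milnor fibre $\varphi=u$, and at $\tau_0$ it lies in $F^-$. So these paths yield the copies $\delta_i^-\subset F^-$ of a distinguished basis $\underline\delta$ of $\varphi$.

Join $\tau_0$ to $\partial\mathbb D$ by a path which leaves $\tau_0$ between the two groups of paths, on the side for which the $\delta_i^-$ come first. We obtain the distinguished basis $(\underline\delta^-,\underline w^+-\underline w^-)$ of $f$.

**Step 4: the matrix.** The first diagonal block is $S(\underline\delta)$. Let $\partial:W\to\mathbb Z^P$ be the boundary map. Two cycles $w_i^+-w_i^-$ and $w_j^+-w_j^-$ meet only above common endpoints of the arcs. Their entry for $i<j$ is $\partial w_i\cdot\partial w_j$, in agreement with the invariance of distinguished matrices under suspension [HL24, Remark 10.11].

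Define $L$ on $W$ by this second diagonal block. As $F$ is connected, $\underline w$ is then a Hurwitz basis of type $(k_1,k_2)$, with $K=H_1(F)$. Let $\iota$ be the identification $H(\varphi)=H_1(F)$. For $r\in K$ and $x\in W$,
$$-2L(r,x)=I^{(1)}(r,x)=-(r^+-r^-)\cdot(x^+-x^-)=-2\,r\cdot x.$$
So $L(r,x)=r\cdot x$, and $\iota$ respects the stated forms. The remaining entries are
$$-\delta_i^-\cdot(w_j^+-w_j^-)=\delta_i\cdot w_j=L(\iota\delta_i,w_j).\qquad\square$$

**Proof of Theorem 1.3:** Identify $H(\varphi)$ and $H(\varphi')$ by distinguished bases with the same matrix, and call the common basis $\underline\delta$. Let $(W,\underline w,\iota)$ and $(W',\underline w',\iota')$ be as in Theorem 3.1. By Lemma 2.7 (a) there is an isometry $\gamma:W\to W'$ with $\gamma(\underline w)\sim\underline w'$.

The map $\theta=\gamma\iota\iota'^{-1}$ is an automorphism of $(K',L)$. The radical of this form has rank 1, since $\varphi'$ has two branches. So $\theta$ acts on it by a sign $\epsilon$. By Lemma 2.7 (c), $\epsilon\theta^{-1}$ extends to some $\gamma_1\in G^{\mathcal B}_{\mathbb Z}(\underline w')$. Then
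$$\underline u:=\gamma_1\gamma(\underline w)\sim\underline w',\qquad\gamma_1\gamma\iota=\epsilon\iota'.$$
So the matrix (3.1) for $f'$ and $(\epsilon\underline\delta,\underline u)$ equals the matrix (3.1) for $f$ and $(\underline\delta,\underline w)$. □

The sign $\epsilon$ is what allows the two degrees to be exchanged. The two boundary classes of $F$ are negatives of one another, and $-\mathrm{id}$ preserves $\mathcal B^{dist}(\varphi)$.

**Proof of Corollary 1.4:** (a) Take $\varphi_1=x$ and $\varphi_2=y^2-x^3$. On the three exceptional curves of the minimal resolution, $(x,y)$ has the orders $(1,1),(1,2),(2,3)$. These show that both curves are doubles of $\varphi$. Their degrees are $(17,19)$ and $(19,17)$. As $\mu(\varphi)=5$, Theorem 3.1 gives $\mu=5+40=45$. The branches of multiplicity 2 have the different types $A_{12}$ and $A_{14}$.

(b) Take $\varphi_1=y^2-x^3$ and $\varphi_2=x^2-y^5$. Here the orders of $(x,y)$ on the exceptional curves are
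$$(1,1),\ (1,2),\ (2,3),\ (2,1),\ (3,1),\ (5,2).$$
For all odd $a,b\ge1$ they show that $C_{a,b}$ is a double of $\varphi$, with degrees $(b+20,a+28)$. So $C_{b-8,a+8}$ has the degrees $(a+28,b+20)$. By Theorem 1.3 the triples $(H,L,\mathcal B^{dist})$ are isomorphic. They determine the other two triples.

(c) Any $\varphi$ with two branches has doubles of all sufficiently large degrees. To see this, choose finitely many germs $\beta$ such that the numbers $(\beta\cdot\varphi_i)$ cover all residues modulo the multiplicity of $\varphi_i$. Resolve them together with $\varphi$. Then put $\alpha_i=\beta l^a$ with $l$ a generic linear form and $a$ large.

If $k_i$ is odd and large, the local formula in Step 1 shows that $\varphi_i^2+\alpha_i$ is irreducible. Its Puiseux characteristic is twice that of $\varphi_i$, extended by one odd exponent which increases strictly with $k_i$. The two branches meet with multiplicity $4(\varphi_1\cdot\varphi_2)$. So if $\varphi_1$ and $\varphi_2$ have different multiplicities, the topological type of the double determines that of $\varphi$ and the ordered pair $(k_1,k_2)$.

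Start with $x(y^2-x^3)$. In each round, choose large odd $k\ne k'$ and replace every curve by two doubles, of degrees $(k,k')$ and $(k',k)$. This doubles the number of topological types. By Theorem 1.3 the diagrams remain equal. □

## 4. Words in reflections

This section compares two triangular bases as words in reflections. Lemma 4.2 shows that they have the same product. Theorem 4.3 shows that in a hyperbolic lattice at most an element of order 2 separates the two words.

For an even lattice $V$, let $\widetilde\Gamma(V)$ be the group with one generator $t_v$ for each root $v$ and the relations
$$t_{-v}=t_v,\qquad t_v^2=1,\qquad t_vt_u=t_{s_v(u)}t_v.$$
The kernel $A(V)$ of the map $t_v\mapsto s_v$ is central, because $\widetilde\Gamma(V)$ acts on its generators through $V$. For a tuple of roots write $t(\underline v)=t_{v_1}\cdots t_{v_n}$.

**Lemma 4.1.** *If $\underline v$ and $\underline v'$ have the same length and $t(\underline v)=t(\underline v')$, then $(\underline v,\underline P)\sim(\underline v',\underline P')$ for two strings $\underline P,\underline P'$, each consisting of $g\ge1$ pairs of roots of $V$.*

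**Proof:** The relations also present $\widetilde\Gamma(V)$ as a monoid. So one word passes into the other by elementary braids, sign changes, and insertions and deletions of pairs. Append to $\underline v$ at the start all pairs which will be inserted. Instead of deleting a pair, move it to the end. Both are possible by Remark 2.1 (ii). □

**Lemma 4.2.** *Let $\underline e$ be a triangular basis of $(H,L)$, and embed $(H,I)$ in an even lattice $V$. For $x\in V$,*
$$s_{e_1}\cdots s_{e_n}(x)=x-y,$$
*where $y\in H$ is defined by $L(y,\cdot)=I(x,\cdot)|_H$. So this product depends only on $L$.*

**Proof:** The left side is $x-\sum c_ie_i$ with $c_i=I(e_i,x-\sum_{l>i}c_le_l)$. For $y=\sum c_le_l$ this says $L(y,e_i)=I(x,e_i)$. □

Let $\mathrm{II}_m$ be the even unimodular lattice of signature $(m,m)$. We use the following classical facts for $m\ge5$. The Steinberg group $\mathrm{St}$ of type $D_m$ over $\mathbb Z$ is the universal central extension of $\operatorname{Spin}(\mathrm{II}_m)$ [St71][KS77]. The kernel $K_2(D_m,\mathbb Z)$ has order 2 [Be75].

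**Theorem 4.3.** *For $V=\mathrm{II}_m$ with $m\ge5$, the group $A(V)$ has order at most 2.*

**Proof:** Choose an isotropic basis $x_{\pm1},\dots,x_{\pm m}$ with $I(x_i,x_{-i})=1$. The image $\Omega$ of $\operatorname{Spin}(V)$ in $O(V)$ is generated by the maps
$$E_{ij}(z)=z+I(z,x_i)x_j-I(z,x_j)x_i,\qquad i\ne\pm j.$$
With $u=x_l+x_{-l}$ and $l\neq\pm i,\pm j$ one has
$$E_{ij}=(s_{u+x_j}s_{u+x_j+x_i})(s_us_{u+x_i})^{-1}.$$

The group $\Omega$ is transitive on roots. Indeed, a root is a pair $(a,b)\in\mathbb Z^m\oplus(\mathbb Z^m)^*$ with $b(a)=1$. The subgroup $SL_m(\mathbb Z)$ moves $a$ to $x_1$, and the $E_{-1,-j}$ then move the root to $x_1+x_{-1}$. The reflection in this root normalizes $\Omega$. Hence $\Omega$ is the group of all products of an even number of reflections in roots.

Let $\widetilde\Gamma^+$ be the subgroup of words of even length. It is a central extension of the perfect group $\Omega$ by $A(V)$. All generators $t_v$ are conjugate, so $\widetilde\Gamma^+$ is the commutator subgroup of $\widetilde\Gamma$. The quotient $\widetilde\Gamma/[\widetilde\Gamma^+,\widetilde\Gamma^+]$ is generated by the image of $A(V)$ and one $t_v$, so it is abelian. Thus $\widetilde\Gamma^+$ is perfect.

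The map $\mathrm{St}\to\Omega$ is the universal central extension, and its kernel has order 4. It lifts to a surjection $\mathrm{St}\to\widetilde\Gamma^+$. It remains to see that this surjection is not injective.

Take pairwise orthogonal roots $u_1,u_2,u_3$. The elements $t_{u_1}t_{u_2}$ and $t_{u_2}t_{u_3}$ commute. Any lifts of them to $\mathrm{St}$ map to $\pm u_1u_2$ and $\pm u_2u_3$ in the Clifford algebra, and these anticommute. So the commutator of the lifts is a nontrivial element of the kernel. □

We also need Ebeling's theorem on complete vanishing lattices, in the following special case. The matrix $A_2\otimes A_6$ belongs to the singularity $E_{12}=x^3+y^7$. Its lattice with the form $I$ is $E_8\oplus\mathrm{II}_2$.

**Theorem 4.4.** [Eb84] *Let $\underline v$ be a triangular basis of $\Lambda$ which contains $A_2\otimes A_6$. Suppose that $\Delta(\underline v)$ is a single $\Gamma(\underline v)$-orbit. Then $\Delta(\underline v)$ contains every root $u$ with $I(u,\Lambda)=\mathbb Z$.*

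## 5. Distinguished bases of Thom–Sebastiani sums

Theorem 5.2 is a version of Theorem 1.1 for abstract lattices. Lemma 5.1 prepares it. Lemma 5.3 shows that it applies to all singularities $h$ with large Milnor number.

Let $\underline e$ and $\underline e'$ be triangular bases of the same lattice $(H,L)$ of rank $n$. Let $\underline b=(b_1,\dots,b_M)$ be a triangular basis of another lattice $(H_2,L_2)$. The $l$-th *block of type $\underline e$* is
$$\underline e\otimes b_l=(e_1\otimes b_l,\dots,e_n\otimes b_l).$$
A *mixed basis* over $\underline b$ lists $M$ blocks in the order of $l$, each of type $\underline e$ or $\underline e'$. It is a triangular basis of $H\otimes H_2$. We write $\underline e\otimes\underline b$ if all blocks have type $\underline e$.

Let $R_l$ be the product of the reflections of the $l$-th block. By Lemma 4.2 it does not depend on the type. The same lemma gives, for $x\in H$,
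$$R_l(x\otimes b_{l+1})=x\otimes s_{b_l}(b_{l+1}),\tag{5.1}$$
$$R_{l+1}R_l(x\otimes b_{l+1})=x\otimes b_l\qquad\text{if }L_2(b_{l+1},b_l)=-1.\tag{5.2}$$

Call $\underline b$ *linked* if, for some equivalent basis, the edges $\{i,j\}$ with $S_{ij}=\pm1$ form a connected graph on $\{1,\dots,M\}$.

**Lemma 5.1.** *If $\underline b$ is linked, all mixed bases with exactly $r$ blocks of type $\underline e'$, over all bases equivalent to $\underline b$, lie in one orbit $O_r$.*

**Proof:** By (5.1), each braid acting on $\underline b$ lifts to mixed bases by moving whole blocks. The types are permuted by the permutation of the braid. So it suffices to show that every permutation comes from a braid which fixes one chosen basis up to signs.

Choose the basis with connected graph, and let $S_{ij}=\pm1$. Make $b_i$ and $b_j$ adjacent without changing them. Apply the cube of the elementary braid, which fixes both up to sign. Then undo the first step. This braid induces the transposition $(i\,j)$. These transpositions generate $S_M$. □

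**Theorem 5.2.** *Suppose that each of $\underline e,\underline e'$ contains $A_3$ and that its even vanishing cycles form a single orbit under its group $\Gamma$. There is a number $\nu$ with the following property. If $\underline b$ is linked, contains $A_\nu$ and has even length $M\ge2\nu$, then*
$$\underline e\otimes\underline b\sim\underline e'\otimes\underline b.$$

**Proof:** We will find $\nu$ such that
$$O_r=O_{r+2}\quad\text{whenever }M-r\ge\nu.\tag{5.3}$$
Exchanging $\underline e$ and $\underline e'$, and enlarging $\nu$, we also get $O_r=O_{r+2}$ whenever $r+2\ge\nu$. As $M\geq2\nu$ is even, this gives $O_0=O_M$.

For (5.3) we can assume that $(e_1,e_2,e_3)$ and $(b_1,\dots,b_\nu)$ are chains. By Lemma 5.1 we can also assume that the first $\nu$ blocks have type $\underline e$. Put $\kappa=7n+4$. Let $\underline C$ consist of the first $\kappa$ blocks. Let $\underline C'$ arise from $\underline C$ by changing blocks 2 and 3 to type $\underline e'$. We must show that replacing $\underline C$ by $\underline C'$ does not change the orbit of the mixed basis.

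**Step 1: a hyperbolic sublattice.** Put
$$X=H\otimes\langle b_2,b_3\rangle,\qquad Y=H\otimes\langle b_1,b_4\rangle.$$
The form $I$ pairs $X$ and $Y$ perfectly, since $L$ is unimodular.

For $j=1,\dots,n$, the vectors $e_i\otimes b_l$ with $i\le2$ and $7j-1\le l\le7j+4$ form a copy of $A_2\otimes A_6$. These copies are orthogonal to one another and to $X+Y$. So their span contains a lattice $Z\cong\mathrm{II}_{2n}$ orthogonal to $X+Y$.

Identify $Z$ with $Y\oplus Y^*$. The map $\rho:Y\to Z$, $\rho(y)=(y,-L(y,\cdot))$, reverses the sign of $I$. So the graph $Y'=\{y+\rho(y)\}$ is isotropic and perfectly paired with $X$. Hence
$$V:=X\oplus Y'\cong\mathrm{II}_{2n},\qquad2n\ge6,$$
and $V$ lies in the span of $\underline C$.

**Step 2: an equality of words.** For $l=2,3$ the element
$$z_l=t(\underline e\otimes b_l)\,t(\underline e'\otimes b_l)^{-1}$$
lies in $A(V)$, by Lemma 4.2. By (5.2), a lift of $R_3R_2$ to $\widetilde\Gamma(V)$ conjugates $z_3$ to $z_2$. As they are central, $z_2=z_3$. Theorem 4.3 gives $z_2z_3=1$. So
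$$t(\underline e\otimes b_2)\,t(\underline e\otimes b_3)=t(\underline e'\otimes b_2)\,t(\underline e'\otimes b_3).$$
Lemma 4.1 now gives a number $g$ and strings of $g$ pairs of roots of $V$ with
$$(\underline C,\underline P)\sim(\underline C',\underline P').\tag{5.4}$$
These data depend only on $\underline e$ and $\underline e'$. We set $\nu=\kappa+4g+2$.

**Step 3: the monodromy groups.** Theorem 4.4 applies to $\underline C$, and also to its blocks $4,\dots,\kappa$. Indeed, the members of one block lie in one orbit by hypothesis, and $I(e_1\otimes b_l,e_1\otimes b_{l+1})=-1$. Since $V$ is unimodular, all roots of $V$ lie in $\Delta(\underline C)$.

For any root $x\in H$ we have $I(x\otimes b_4,x\otimes b_5)=-1$. So $x\otimes b_4$ is a vanishing cycle of the blocks $4,\dots,\kappa$. The group $\Gamma(\underline C')$ contains the reflections of these blocks and all $R_l$ with $l\le\kappa$. By (5.2) it contains the reflections in $x\otimes b_l$ for $l\le4$. Therefore $\Gamma(\underline C')\supset\Gamma(\underline C)$.

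**Step 4: the handles.** From the next $4g+2$ blocks select the subsequence $\underline w$ of the vectors listed on the left below, where $1\le l\le4g+2$. Let $\xi_l,\eta_l$ for $0\le l\le4g+2$ be an orthonormal basis of $\mathbb Z^k$, with $k=8g+6$. Define $\partial$ by
$$\begin{aligned}e_1\otimes b_{\kappa+l}&\mapsto\xi_{l-1}-\xi_l,\\ e_2\otimes b_{\kappa+l}&\mapsto\eta_l-\xi_{l-1}\qquad(\text{only for even }l),\\ e_3\otimes b_{\kappa+l}&\mapsto\eta_{l-1}-\eta_l.\end{aligned}$$
For $i,i'\le3$ and $(l,i)<(l',i')$ in the lexicographic order, $I(e_i\otimes b_l,e_{i'}\otimes b_{l'})$ equals $(-1)^{i'-i+l'-l}$ if both $i'-i$ and $l'-l$ lie in $\{0,1\}$. Otherwise it is 0. So $\partial$ respects $I$. The transpositions are the edges of a connected ladder. Hence $\underline w$ is a Hurwitz basis of its span $W$, of length $k-1+2g$.

Apply the transpositions in the given order. Each of $\xi_l,\eta_l$ with $l\ge1$ goes to one of $\xi_{l-1},\eta_{l-1}$. So every cycle of the product contains $\xi_0$ or $\eta_0$, and there are at most two cycles. By the parity of the length there is exactly one.

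By Lemma 2.7 (b), $W=W_0\oplus N$ with $N=\ker\partial$. Moreover, $\underline w$ is equivalent to a chain $\underline D$ in $W_0$ with $g$ handles attached at a member $d$.

Only $e_1\otimes b_{\kappa+1}$ and $e_3\otimes b_{\kappa+1}$ involve $\xi_0$ and $\eta_0$. So they do not occur in elements of $N$. All other members of $\underline w$ are orthogonal to $\underline C$. Hence $N$ is left and right $L$-orthogonal to $\underline C$. The span of $(\underline C,\underline w)$ is therefore $\Lambda\oplus N$, where $\Lambda$ has the triangular bases $(\underline C,\underline D)$ and $(\underline C',\underline D)$.

**Step 5: conclusion.** Move $\underline w$ directly behind the first $\kappa$ blocks, by a braid which does not involve these blocks. It now suffices to show $(\underline C,\underline w)\sim(\underline C',\underline w)$. Let $\underline Q$ consist of $g$ pairs $(d,d)$. The projections of these two bases to $\Lambda$ are equivalent to $(\underline C,\underline D,\underline Q)$ and $(\underline C',\underline D,\underline Q)$.

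The projection of $e_1\otimes b_{\kappa+1}$ is a root of $W_0$, and its product with $e_1\otimes b_\kappa$ is $-1$. The group $\Gamma(\underline D)$ is transitive on the roots of $W_0$. Together with Step 3, this shows that each root of $V$ lies in the orbit of $d$ under $\Gamma(\underline C,\underline D)$, and so also under $\Gamma(\underline C',\underline D)$. Remark 2.1 (ii) and (5.4) give
$$(\underline C,\underline D,\underline Q)\sim(\underline C,\underline D,\underline P)\sim(\underline C',\underline D,\underline P')\sim(\underline C',\underline D,\underline Q).$$
By Lemma 2.4 (a), the orbits of $(\underline C,\underline w)$ and $(\underline C',\underline w)$ differ by an element of $\operatorname{Sp}(N)$. By Theorem 2.5 (a) they are equal. This proves (5.3). □

**Lemma 5.3.** *If $\mu(h)\ge\nu^\nu$, the distinguished bases of $h$ contain $A_\nu$.*

**Proof:** Suppose that they do not. By Lemma 2.7 (a), no distinguished diagram of $h$ has an induced path with $\nu$ vertices and entries $\pm1$. Split off squares, so that $h$ has order at least 3 in $r$ variables.

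A small deformation of $h$ has a nondegenerate cubic part. So the distinguished bases of $h$ contain $A_2^{\otimes r}$. The vertices of this diagram are the subsets of $\{1,\dots,r\}$, and comparable subsets are joined with entry $\pm1$. The subsets $\{1\},\{1,2\},\{2\},\{2,3\},\dots,\{r\}$ form an induced path. Hence $r<\nu$.

Let $h'$ be the restriction of $h$ to a generic hyperplane. Gabrielov's theorem on polar curves [Ga79] gives a distinguished basis $(e_j^m)$ of $h$, indexed by $1\le j\le\mu(h')$ and $1\le m\le M_j$. The vectors with $m=1$ have the matrix of a distinguished basis of $h'$. For fixed $j$ the vectors $e_j^m$ form an induced path with entries $\pm1$.

So $M_j<\nu$, and the distinguished bases of $h'$ do not contain $A_\nu$ either. Induction on the number of variables gives $\mu(h)\le(\nu-1)^r<\nu^\nu$. □

**Proof of Theorem 1.1:** If $\mu(f)\le2$, then $f$ and $f'$ are both of type $A_1$ or both of type $A_2$, and $G_{\mathbb Z}=G_{\mathbb Z}^{\mathcal B}$ [HL24, Theorem 3.28]. Both claims follow.

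Let $\mu(f)\ge3$. Then $f$ and $f'$ deform to $A_3$, so their distinguished bases contain $A_3$. Their even vanishing cycles form single orbits [HL24, Theorem 10.14 (a)]. Every singularity $h$ has a connected diagram with entries $0,\pm1$ [HL24, Theorems 10.13 (b) and 10.14 (b)]. So its distinguished bases are linked.

(a) Identify $H(f)$ and $H(f')$ by an isometry. Apply Theorem 5.2 to distinguished bases of $f$ and $f'$, and choose $\mu_0\geq\max(\nu^\nu,2\nu)$. By Lemma 5.3 the theorem applies to a distinguished basis $\underline b$ of $h$. The bases $\underline e\otimes\underline b$ and $\underline e'\otimes\underline b$ are distinguished for $f+h$ and $f'+h$, and they are equivalent.

(b) The group $G_{\mathbb Z}(f)$ is arithmetic, hence finitely generated. Apply Theorem 5.2 to $\underline e$ and $\gamma(\underline e)$ for each of finitely many generators $\gamma$, and enlarge $\mu_0$ accordingly. □
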